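\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry,mathtools,amssymb,amsthm,lmodern,sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\let\phi\varphi
\let\theta\vartheta
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Res{Res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\S}{\operatorname{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
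\newcommand{\cC}{\mathcal{C}}

\title{\textsc{The optimal Ramanujan bound \\ for Drinfeld modular forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the largest degree of an eigenvalue of the Hecke operator $\T_\p$ on Drinfeld cusp forms for $\mathrm{GL}_2(\F_q[T])$, together with the number of eigenvalues of that degree, for every $q$, weight, type and prime~$\p$. The answer depends on $\p$ only through a factor $d=\deg\p$. It improves de Vries's strong Ramanujan bound by at least $d(q-1)\delta/2$, where $\delta$ is the distance from the weight to $1+q\Z$. For $q=2$ we find the degrees of all eigenvalues in all weights, and for arbitrary $q$ we do so in the weights $q^N+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\p$ be a prime of degree $d$ in $\F_q[T]$, and let $\S_{k+2,l}$ be the space of level~1 Drinfeld cusp forms of weight $k+2$ and type~$l$. Improving on his general Ramanujan bound \cite{dV1}, de Vries \cite{dV3} recently proved the \emph{strong Ramanujan bound}
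\begin{equation}\label{eq:SRB}
\deg\Tr(\T_\p^n\,|\,\S_{k+2,l})\leq \frac{nd(k-(q-1))}{2},
\end{equation}
and found the cases of equality, all of which have $q\mid k+1$. This does not tell us how large the Hecke eigenvalues are. In the other weights there is room for improvement, and a trace in characteristic~$p$ is blind to eigenvalues whose multiplicity is divisible by~$p$.

In this article we find the exact size of the largest eigenvalue. It is governed by the following notion.

\begin{definition}\label{def:adm}
Let $k\geq0$ and $k+2\equiv 2l \pmod{q-1}$. An ordered pair $(j,j')$ of nonnegative integers is \emph{admissible} if
\[
j+j'<k,\qquad j+qj'\equiv (q+1)(l-1)\pmod{q^2-1},\qquad p\nmid\binom{k-j'}{j}\binom{k-j}{j'}.
\]
We write $R_{k,l}$ for the largest value of $j+j'$ on an admissible pair.
\end{definition}

\begin{theorem}\label{thm:main}
The space $\S_{k+2,l}$ is nonzero if and only if an admissible pair exists. In that case, for every prime $\p$ of degree~$d$,
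\[
\max\{\deg\lambda \ | \ \lambda \text{ is an eigenvalue of $\T_\p$ on } \S_{k+2,l}\}=\frac{dR_{k,l}}{2}.
\]
The number of eigenvalues of this degree is the number of admissible pairs with $j+j'=R_{k,l}$.
\end{theorem}

Estimating $R_{k,l}$ gives a bound in closed form.

\begin{theorem}\label{thm:closed}
Let $\delta$ be the distance from $k+1$ to the nearest multiple of~$q$. Every eigenvalue $\lambda$ of $\T_\p$ on $\S_{k+2,l}$ satisfies
\begin{equation}\label{eq:closed}
\deg\lambda\leq\frac{d\,(k-(q-1)(\delta+1))}{2}.
\end{equation}
Suppose that $k\geq q^2(q+1)$. If $q$ is prime, then some eigenvalue attains \eqref{eq:closed}. If $q$ is any odd prime power, then $k-R_{k,l}$ depends only on $k \bmod q^2$ and is at most $(q^2-1)/2$.
\end{theorem}

Thus \eqref{eq:SRB} can be lowered by $nd(q-1)\delta/2$. Dropping $\delta$ from \eqref{eq:closed} leaves the eigenvalue form of \eqref{eq:SRB}, cf.~\cite[Conj.~5.24]{dV2}.

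By a different argument we can go below the largest eigenvalue.

\begin{theorem}\label{thm:lower}
Let $\p$ be a prime of degree~$d$.
\begin{enumerate}
\item Let $q=2$. For each way of writing $k=\sum_{n\geq0}\epsilon_n2^n$ with $\epsilon_n\in\{0,1,2\}$, let $n_1<\dots<n_N$ be the positions where $\epsilon_n=1$, and list the numbers
\[
\frac d2\,(k-2^{n_1}-\dots-2^{n_a}) \quad\text{with multiplicity}\quad \frac{2^{N-a}+2(-1)^{N-a}}{3}\qquad(1\leq a\leq N).
\]
Together, these lists give the degrees of all eigenvalues of $\T_\p$ on $\S_{k+2,l}$.
\item Let $q$ be arbitrary and suppose $q^N\mid k+1$. The eigenvalues of degree greater than $\frac d2(k+1-q^{N+1})$ have the degrees $\frac d2(k+1-q^a)$, $1\leq a\leq N$, with multiplicities
\[
\#\{(j,j')\in\Z_{\geq0}^2 \ | \ j+j'+1=(k+1)/q^a,\ \ j+qj'\equiv_{q^2-1}(q+1)(l-1)\}.
\]
If $k+1=q^N$, there are no other eigenvalues.
\end{enumerate}
\end{theorem}

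For $q>2$ and general weights we do not determine all degrees; see Question~\ref{q:all}. Our results concern only the place~$\infty$. At the place $T$, Hattori \cite{Hat} has shown that the finite slopes of the Atkin operator are half-integers, by expressing each as an average of two exponents. Theorem~\ref{thm:main} has a similar shape, but its proof is different.

\subsection{Notation and conventions}
We follow \cite{dV3}. Thus $A=\F_q[T]$ with $q=p^e$, its fraction field is $K$, and $\wp$ is the monic generator of~$\p$. The Hecke operator is normalized as in \cite{dV2}, so it is $\wp^{-1}$ times that of Goss and Gekeler. We fix a root $\theta\in\overline\F_q\subset\mathbb C_\infty$ of $\wp$ and put $\deg=-v_\infty$ on $\mathbb C_\infty$. Eigenvalues are counted with algebraic multiplicity. We write $\equiv_n$ for congruence mod~$n$, always assume $k+2\equiv_{q-1}2l$, and set
\[
\nu:=\frac{k+2-2l}{q-1}.
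\]
Digits are taken in base $p$, and Lucas's theorem is used without comment.

\subsection{Background}

\subsubsection*{The crystal of cusp forms}
Let $\Theta\colon\mathfrak M\to\operatorname{Spec}A$ be the moduli stack of rank~2 Drinfeld modules, and let $\mathcal M$ be the motive of the universal module. Consider the crystal \cite{BP} with coefficients in $K$
\[
\mathcal S:=R^1\Theta_!\bigl(\Sym^k\mathcal M\otimes(\det\mathcal M)^{l-k-1}\bigr).
\]
We use B\"ockle's Eichler--Shimura isomorphism and Eichler--Shimura relation \cite{Boc02} (see also \cite{Boc15}), in the level~1 form from which the trace formula is derived in \cite[Sec.~4]{dV1}.

\begin{theorem}[B\"ockle]\label{thm:ES}
The crystal $\mathcal S$ has generic rank $\dim\S_{k+2,l}$. It carries Hecke operators whose characteristic polynomials on the generic fiber are those on $\S_{k+2,l}$. On the fiber at $\p$ one has $\T_\p=\wp^{k+1-l}\tau^d$.
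\end{theorem}

Hence the nonzero eigenvalues of $\wp^{k+1-l}\tau^d$ on the fiber at $\p$ form a submultiset of the eigenvalues of $\T_\p$ on $\S_{k+2,l}$. The two multisets agree unless the rank of $\mathcal S$ drops at $\p$, which happens for at most finitely many~$\p$.

\subsubsection*{Eigenvalues modulo $T$}
To see that the rank never drops, we use a consequence of the description of the Hecke eigensystems mod~$T$ by Joshi and Petrov \cite{JP}; cf.~\cite[Sec.~5]{dV2}.

\begin{theorem}[Joshi--Petrov]\label{thm:JP}
If $\p\neq(T)$, then $\det(\T_\p\,|\,\S_{k+2,l})\in A$ is prime to~$T$.
\end{theorem}

\section{Proving the optimal bound}

We first write $\T_\p$ as a product of $d$ weighted adjacency matrices of one directed graph. The largest degree of an eigenvalue is then bounded in terms of closed walks in this graph. The main step is to show that the extremal walks have period at most~2, so that no cancellation can occur between them.

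\subsubsection*{A matrix for the Hecke operator}

Fix an integer $a_{\max}>k$. Let $\Gamma$ be the directed graph whose vertices are the pairs $(a,j)$ with $1\leq a\leq a_{\max}$, $0\leq j\leq k$ and
\begin{equation}\label{eq:vertex}
(q-1)a+j+q(k-j)\equiv_{q^2-1}(q+1)(l-1),\qquad\text{equivalently}\qquad j\equiv_{q+1}a+l-1-\nu .
\end{equation}
There is an edge $(a,j)\to(a',j')$ if
\[
qa'-a=k-j-j'\qquad\text{and}\qquad p\nmid\binom{k-j'}{j}.
\]
Let $M(u)$ be the matrix whose entry in row $(a,j)$ and column $(a',j')$ is $(-1)^{l-1}\binom{k-j'}{j}u^j$ if there is such an edge, and $0$ otherwise.

By \eqref{eq:vertex}, $\beta(a,j):=(q(\nu-a)-j+l-1)/(q+1)$ is an integer. Substituting $k=2(l-1)+(q-1)\nu$ shows that along every edge,
\begin{equation}\label{eq:beta}
j=l-1+q\beta(a',j')-\beta(a,j).
\end{equation}
Note also that if $j+j'=k-(q-1)a$, then \eqref{eq:vertex} is equivalent to the congruence in Definition~\ref{def:adm}. That congruence is symmetric in $j,j'$, as one sees on multiplying by~$q$, and it forces $j+j'\equiv_{q-1}k$. So the admissible pairs correspond to the closed walks $(a,j)\to(a,j')\to(a,j)$.

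\begin{proposition}\label{prop:matrix}
Put $u_i=T-\theta^{q^i}$. The eigenvalues of $\T_\p$ on $\S_{k+2,l}$ are the nonzero eigenvalues of
\[
M_\p:=M(u_0)M(u_1)\cdots M(u_{d-1}).
\]
\end{proposition}

\begin{proof}
\'Etale locally, a Drinfeld module of characteristic $\p$ has the form $\phi_T=\theta-w\tau+\tau^2$. So the fiber of $\mathfrak M$ at $\p$ is the tame quotient $[\mathbb A^1_w/\mu_{q^2-1}]$. The motive has the basis $X=1$, $Y=\tau$, with
\[
\tau X=Y,\qquad \tau Y=u_0X+wY;
\]
cf.~\cite[Sec.~2]{dV3}. The group $\mu_{q^2-1}$ acts on $X$, $Y$, $w^{-1}$ and $X\wedge Y$ with weights $1$, $q$, $q-1$ and $q+1$.

The extension by zero to $\mathbb P^1$ is represented by twisting the free sheaf on the monomials $X^jY^{k-j}$ by $\mathcal O(-(a_{\max}+1)\infty)$. Its $H^1$ has the basis $w^{-a}X^jY^{k-j}$ with $1\leq a\leq a_{\max}$, all other powers of $w$ being zero, and
\[
\tau(w^{-a'}X^{j'}Y^{k-j'})=\sum_j\binom{k-j'}{j}u_0^j\,w^{-qa'+k-j-j'}X^jY^{k-j}.
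\]
Tensoring with $(\det\mathcal M)^{l-k-1}$ multiplies $\tau$ by $(-u_0)^{l-k-1}=(-1)^{l-1}u_0^{l-k-1}$. The invariant basis vectors are then those satisfying \eqref{eq:vertex}. Since $\prod u_i=\wp$, proper base change shows that $M_\p$ represents $\wp^{k+1-l}\tau^d$ on the fiber of $\mathcal S$ at~$\p$.

By Theorem~\ref{thm:ES}, it remains to show that $M_\p$ has at least $\dim\S_{k+2,l}$ nonzero eigenvalues. For $u\neq0$, \eqref{eq:beta} gives $M(u)=u^{l-1}B(u)^{-1}M(1)B(u^q)$ with $B(u)=\diag(u^{\beta(a,j)})$. Choose $c\in\F_q$ with $\wp(c)\neq0$. Modulo $T-c$ we have $u_{i+1}=u_i^q$, so $M_\p$ reduces to a conjugate of $\wp(c)^{l-1}M(1)^d$. First apply this with $c=0$ to a prime other than $(T)$ at which the rank does not drop. By Theorem~\ref{thm:JP}, $M(1)$ has exactly $\dim\S_{k+2,l}$ nonzero eigenvalues. Applying it to an arbitrary prime now gives the claim.
\end{proof}

\subsubsection*{Periodic sequences}

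For a periodic sequence $z=(z_s)_{s\in\Z}$, put $(\nabla z)_s:=pz_{s+1}-z_s$. If $z$ has period $L$ and $y=\nabla z$, then
\begin{equation}\label{eq:nabla}
(p^L-1)z_s=\sum_{t=0}^{L-1}y_{s+t}\,p^t.
\end{equation}
In particular $\nabla$ is injective, and $z$ and $\nabla z$ have the same periods. Conversely, if $y$ is an $L$-periodic integer sequence and $p^L-1$ divides $\sum_{t<L}y_tp^t$, then \eqref{eq:nabla} defines an integer sequence with $\nabla z=y$.

\begin{lemma}\label{lem:split}
Let $\gamma$ and $c$ be $e$-periodic sequences of nonnegative integers with $\gamma\neq0$ and $2\gamma+\nabla c\geq0$. Then there is a $2e$-periodic integer sequence $b$ with $\gamma+\nabla b\geq0$ and $b_s+b_{s+e}=c_s$ for all~$s$.
\end{lemma}

\begin{proof}
Consider the $e$-periodic integer sequences $b^-$ with $0\leq2b^-\leq c$ and $J^-:=\gamma+\nabla b^-\geq0$. The zero sequence is one of them; choose a maximal one. Put $b^+=c-b^-$ and $y=b^+-b^-\geq0$. For each $s$ we have $J^-_s=0$ or $y_s\leq1$, since otherwise $b^-_s$ could be increased by~1.

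Let $J^+=\gamma+\nabla b^+$. If $J_s^-=0$, then $J^+_s=(2\gamma+\nabla c)_s\geq0$. Otherwise $J_s^+=J_s^-+py_{s+1}-y_s\geq0$.

By \eqref{eq:nabla} we have $\sum_{s<e}J^-_sp^s\geq\sum_{s<e}\gamma_sp^s>0$, so $J^-_t\geq1\geq y_t$ for some~$t$. At this index we can switch between $b^-$ and $b^+$ in either direction:
\[
\gamma_t+pb^-_{t+1}-b^+_t=J^-_t-y_t\geq0,\qquad \gamma_t+pb^+_{t+1}-b^-_t\geq J_t^-\geq0 .
\]
Take $b_s=b_s^-$ for $t<s\leq t+e$ and $b_s=b_s^+$ for $t+e<s\leq t+2e$.
\end{proof}

\subsubsection*{Closed walks}

\begin{proposition}\label{prop:walks}
Let $(a_i,j_i)_{i\in\Z/m}$ be a closed walk in~$\Gamma$. Then an admissible pair exists, and $\sum_ij_i\leq mR_{k,l}/2$. If equality holds, then $j_i+j_{i+1}=R_{k,l}$ for all~$i$.
\end{proposition}

\begin{proof}
Put $x_i=k-j_i-j_{i+1}=qa_{i+1}-a_i$. Then $\sum x_i>0$, and by \eqref{eq:beta},
\begin{equation}\label{eq:cong}
\sum_{i=0}^{m-1}x_iq^i\equiv_{q^m-1}0,\qquad \sum_{i=0}^{m-1}(j_i-l+1)q^i\equiv_{q^m-1}0 .
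\end{equation}
We will rearrange the walk into $m$ admissible pairs.

\emph{Step 1: the carries are constant.} The addition $j+(k-j)$ has no carry into position $n$ exactly when $(j\bmod p^n)\leq(k\bmod p^n)$. If this holds for $j_{i+1}$, then it holds for $j_i$, because
\[
(j_i\bmod p^n)\leq((k-j_{i+1})\bmod p^n)\leq(k\bmod p^n).
\]
As the walk is closed, the carries do not depend on~$i$. So the sum $k'_n$ of the $n$-th digits of $j_i$ and $k-j_i$ does not depend on $i$ either. Put $h_n=\max\{0,k_n'-p+1\}$, $\kappa_n=k'_n-2h_n$ and $h=\sum h_np^n$. Then
\begin{equation}\label{eq:hk}
h_n,\kappa_n\geq0,\qquad h_n+\kappa_n\leq p-1,\qquad k=2h+\sum_n\kappa_np^n .
\end{equation}
The $n$-th digit of $j_i$ is $h_n+g_{i,n}$ with $g_{i,n}\geq0$. It is at most the $n$-th digit of $k-j_{i+1}$, so
\[
x_{i,n}:=\kappa_n-g_{i,n}-g_{i+1,n}\geq0,\qquad x_i=\sum_nx_{i,n}p^n .
\]
If all $g_{i,n}$ vanish, then $j_i=h$ for all $i$, the pair $(h,h)$ is admissible by \eqref{eq:cong}, and we are done. Assume from now on that this is not the case.

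\emph{Step 2: passing to base $p$.} For $s\in\Z$, define
\[
\hat g_s=\sum_{n\equiv_es}g_{(s-n)/e,\,n},\qquad \hat x_s=\sum_{n\equiv_es}x_{(s-n)/e,\,n},\qquad \hat\kappa_s=\sum_{n\equiv_es}\kappa_n .
\]
The first two sequences have period $em$, the third has period $e$, and $\hat g_s+\hat g_{s+e}+\hat x_s=\hat\kappa_s$. Let $\gamma_0,\dots,\gamma_{e-1}$ be the digits of the representative of $l-1-h \pmod{q-1}$ in $\{1,\dots,q-1\}$, and extend $\gamma$ periodically. By \eqref{eq:cong}, there are $em$-periodic integer sequences $\alpha$ and $z$ with
\[
\hat x=\nabla\alpha,\qquad \hat g=\gamma+\nabla z .
\]
Both $\hat x$ and $\hat g$ are nonnegative and nonzero, and $\gamma_s\leq p-1$. So \eqref{eq:nabla} gives $\alpha_s>0$ and $z_s>-1$. The sequence $\eta_s:=\alpha_s+z_s+z_{s+e}$ satisfies $\nabla\eta=\hat\kappa-2\gamma$. Hence $\eta$ has period $e$, and
\begin{equation}\label{eq:range}
1\leq\alpha_s\leq\eta_s\qquad\text{for all }s.
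\end{equation}

\emph{Step 3: sorting.} For $\sigma\in\Z/e$ and $y\in\Z$, put
\[
\phi_\sigma(y)=\min\Bigl\{\sum_{n\equiv_e\sigma}y_np^n \ \Big| \ y_n\in\{0,\dots,\kappa_n\},\ \sum_{n\equiv_e\sigma}y_n=y\Bigr\},
\]
with $\min\emptyset=+\infty$. For $0\leq y\leq\hat\kappa_\sigma$ there is a unique minimizer, which fills the lowest positions first. It follows that $\phi_\sigma$ is convex.

Arrange the $m$ numbers $\alpha_s$ with $s\in\Z/em$ and $s\equiv_e\sigma$ in increasing order as $\alpha^{(1)}_\sigma\leq\dots\leq\alpha_\sigma^{(m)}$. This defines $m$ sequences $\alpha^{(r)}$ of period~$e$. If $u\leq u'$ and $v\leq v'$, then convexity gives
\[
\phi_\sigma(pv-u)+\phi_\sigma(pv'-u')\leq\phi_\sigma(pv'-u)+\phi_\sigma(pv-u').
\]
So among all matchings of the numbers $\alpha^{(r)}_\sigma$ with the numbers $\alpha^{(r)}_{\sigma+1}$, the monotone one has the smallest total cost. With $x^{(r)}:=\sum_\sigma\phi_\sigma((\nabla\alpha^{(r)})_\sigma)$, we obtain
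\begin{equation}\label{eq:sort}
\sum_{r=1}^mx^{(r)}\leq\sum_{s\in\Z/em}\phi_s(\hat x_s)\leq\sum_{i\in\Z/m}x_i .
\end{equation}
In particular each $x^{(r)}$ is finite, so $0\leq\nabla\alpha^{(r)}\leq\hat\kappa$. Also $x^{(r)}>0$, since $\alpha^{(r)}\neq0$.

\emph{Step 4: each $k-x^{(r)}$ is the sum of an admissible pair.} Write $x^{(r)}=\sum y_np^n$, where the $y_n$ are the minimizers. The sequence $c=\eta-\alpha^{(r)}$ is nonnegative by \eqref{eq:range}, and $2\gamma+\nabla c=\hat\kappa-\nabla\alpha^{(r)}\geq0$. Let $b$ be given by Lemma~\ref{lem:split} and put $J=\gamma+\nabla b\geq0$. Then $J_s+J_{s+e}=\sum_{n\equiv_es}(\kappa_n-y_n)$. We can therefore choose integers $g'_{i,n}\geq0$, for $i\in\Z/2$, with
\[
g'_{0,n}+g'_{1,n}=\kappa_n-y_n,\qquad \sum_{n\equiv_es}g'_{(s-n)/e,\,n}=J_s .
\]
Put $j=h+\sum g'_{0,n}p^n$ and $j'=h+\sum g'_{1,n}p^n$, so that $j+j'=k-x^{(r)}<k$. By \eqref{eq:hk}, the digits of $j$ and $k-j'$ are $h_n+g'_{0,n}$ and $h_n+\kappa_n-g'_{1,n}$. Hence $p\nmid\binom{k-j'}{j}$, and likewise $p\nmid\binom{k-j}{j'}$. Finally, modulo $q^2-1$,
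\[
j+qj'\equiv(q+1)h+\sum_{s<2e}J_sp^s\equiv(q+1)\Bigl(h+\sum_{s<e}\gamma_sp^s\Bigr)\equiv(q+1)(l-1).
\]
So $(j,j')$ is admissible. Thus $x^{(r)}\geq k-R_{k,l}$ for every $r$, and \eqref{eq:sort} gives the asserted inequality.

\emph{Step 5: equality.} Suppose equality holds. Then $x^{(r)}=k-R_{k,l}$ for every~$r$. The $y_n$ are the digits of $x^{(r)}$, so $x^{(r)}$ determines $\nabla\alpha^{(r)}$ and hence $\alpha^{(r)}$. All $\alpha^{(r)}$ therefore coincide, which means that $\alpha$ and $\hat x$ have period~$e$. Equality on the right of \eqref{eq:sort} and the uniqueness of the minimizers now give $x_{i,n}=y_n$ for all $i$ and~$n$. So $x_i=k-R_{k,l}$ for all~$i$.
\end{proof}

\begin{remark}
The carry patterns in Step~1 index the composition factors of $\Sym^k$, see \cite{Dot}. Splitting a $q$-Frobenius step into $e$ steps and minimizing over digits is familiar from the Riemann hypothesis for the Goss zeta function \cite{She,KMU}. The rescaling in the next proof is a standard device of min-plus perturbation theory \cite{ABG}.
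\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no admissible pair, then $\Gamma$ has no closed walks. So $M_\p$ is nilpotent, and $\S_{k+2,l}=0$ by Proposition~\ref{prop:matrix}.

Otherwise, write $R=R_{k,l}$ and give each edge leaving $(a,j)$ the gain $j-R/2$. By Proposition~\ref{prop:walks}, no closed walk has positive total gain. So the largest total gain $\pi(v)$ of a walk starting at a vertex $v$, the empty walk included, is finite. Along an edge $v=(a,j)\to v'$ we have $\pi(v)\geq j-R/2+\pi(v')$. With $D=\diag(T^{\pi(v)})$, the matrices
\[
T^{-R/2}D^{-1}M(u_i)D
\]
therefore have entries of degree at most~0. Since $u_i/T$ reduces to $1$, they all have the same reduction $\overline M$ over the residue field of~$\mathbb C_\infty$.

A closed walk survives in $\overline M$ exactly when its total gain is~0. By Proposition~\ref{prop:walks} it then has $j_i+j_{i+1}=R$, and hence $a_i=(k-R)/(q-1)$, for all~$i$. So the strongly connected components of $\overline M$ that contain an edge are the loops and 2-cycles given by the admissible pairs of sum~$R$. Consequently
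\[
\det(1-Z\overline M)=\prod_{j=j'}\Bigl(1-(-1)^{l-1}\tbinom{k-j}{j}Z\Bigr)\prod_{j<j'}\Bigl(1-\tbinom{k-j'}{j}\tbinom{k-j}{j'}Z^2\Bigr),
\]
with both products over admissible pairs of sum~$R$. The degree of this polynomial is the number of such ordered pairs. As $T^{-dR/2}D^{-1}M_\p D$ is integral with reduction $\overline M^{\,d}$, the theorem follows from Proposition~\ref{prop:matrix}.
\end{proof}

\section{Sharpness}

Write the sum of an admissible pair as $j+j'=k-x$ with $x=(q-1)a$. The binomial condition says that $j$ and $j'$ can each be added to $x$ without carries.

\begin{lemma}\label{lem:lift}
Let $k\geq q^2(q+1)$, and let $x=(q-1)a$ with $1\leq a\leq q$. There is an admissible pair of sum $k-x$ if and only if $k-x\equiv_{q^2}i+i'$ for some $0\leq i,i'<q^2$ which can each be added to $x$ without carries.
\end{lemma}

\begin{proof}
Necessity follows by reducing mod~$q^2$. Conversely, $x+i+i'<2q^2$, so the integer $S=(k-x-i-i')/q^2$ is at least~$q$. For $0\leq t\leq S$, the pair $(i+q^2t,\ i'+q^2(S-t))$ has sum $k-x$ and satisfies the binomial condition. Its first entry runs through all classes mod $q+1$, so \eqref{eq:vertex} holds for some~$t$.
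\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $(j,j')$ be admissible with $j+j'=k-(q-1)a$, and let $b=(a-1)\bmod q$. Then $(x\bmod q)=q-1-b$. As there are no carries, $j\bmod q$ and $j'\bmod q$ are at most~$b$. Hence
\[
k+1\equiv_q(j\bmod q)+(j'\bmod q)-b\in[-b,b],
\]
so $\delta\leq b\leq a-1$. Now \eqref{eq:closed} follows from Theorem~\ref{thm:main}.

Let $k\geq q^2(q+1)$. Suppose $q=p$, and take $x=(p-1)(\delta+1)$, whose two digits are $p-1-\delta$ and~$\delta$. Then $k-x\equiv_pk+1+\delta$ is congruent to $0$ or $2\delta$. If $p$ is odd, take the units digits of $i,i'$ both $0$ or both $\delta$ accordingly. Their next digits can be anything up to $p-1-\delta\geq(p-1)/2$, so the condition of Lemma~\ref{lem:lift} can be met. If $p=2$, then $k-x$ is even; take $i,i'\in\{0,2\}$ if $\delta=0$, and $i=i'\in\{0,1\}$ if $\delta=1$. So \eqref{eq:closed} is attained.

For any odd $q$, all $2e$ digits of $x=(q^2-1)/2$ equal $(p-1)/2$, so this $x$ always meets the condition of Lemma~\ref{lem:lift}. Thus $k-R_{k,l}$ is the least $x$ meeting that condition, and the condition involves only $k\bmod q^2$.
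\end{proof}

\begin{corollary}
The number of eigenvalues of degree $d(k-(q-1))/2$ is zero if $q\nmid k+1$. Otherwise it equals
\[
N_{k,l}=\#\{0\leq c\leq(k-(q-1))/q \ | \ c\equiv_{q+1}\nu-l\}.
\]
\end{corollary}

\begin{proof}
For $a=1$ the binomial condition says that $q$ divides $j$ and~$j'$. Put $j=qc$ in \eqref{eq:vertex}.
\end{proof}

In \cite[Thm.~3.1]{dV3}, the residue of $N_{k,l}$ mod $p$ appears as the top coefficient of the trace when $nd$ is even. We see that the integer itself counts eigenvalues. The dependence on the parity of $nd$ found there comes from the 2-cycles of $\overline M$, whose eigenvalues occur in pairs $\pm\omega$.

\begin{example}
Let $q=3$ and $l=2$. In weights 8 to 14 the spaces are spanned by the forms $g^ih^2$, where $g,h$ are the usual generators of the ring of modular forms.
\begin{center}
\begin{tabular}{l|cccc}
weight $k+2$ & 8 & 10 & 12 & 14\\ \hline
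strong Ramanujan bound for $(\deg\lambda)/d$ & 2 & 3 & 4 & 5\\
bound \eqref{eq:closed} for $(\deg\lambda)/d$ & 1 & 3 & 3 & 4\\
admissible pair of largest sum & $(1,1)$ & $(3,3)$ & $(3,3)$ & $(1,1)$\\
exact value of $(\deg\lambda)/d$ & 1 & 3 & 3 & 1
\end{tabular}
\end{center}
This agrees with \cite{dV2}, by which the eigenvalues in weights $8,12,14$ are $\wp,\wp^3,\wp$, and the $\T_T$-eigenvalue in weight 10 is $-T^3-T$.
\end{example}

\section{The smaller eigenvalues}

Below the top degree, closed walks do cancel. We control this by a rank estimate, which yields an inequality of ``Newton above Hodge'' type. A specialization argument then shows that the inequality is an equality.

\subsection{Cartier operators}

We pass to the transpose of $M(u)$, which is a Cartier operator as in \cite{And}. Let $\Omega\supset\F_q$ be an algebraically closed field with a valuation $-\deg$. Let $\psi$ be the $\Omega$-linear map sending $w^a$ to $w^{a/q}$ if $q\mid a$ and to $0$ otherwise. In a basis $v_0,v_1$ of $\Omega^2$, put
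\[
G(u,w)=\begin{pmatrix}w&u\\1&0\end{pmatrix}.
\]
Given finitely many polynomial representations $(\rho_s,V_s)$ of $\mathrm{GL}_2$ and parameters $u_{s,i}\in\Omega$ with $i\in\Z/m$, set $V=\bigotimes V_s$ and
\[
G_i(w)=\bigotimes_s\rho_s(G(u_{s,i},w)),\qquad \Psi_i=\psi\circ G_i(w)\colon wV[w]\longrightarrow wV[w].
\]
Let $P_c=\bigoplus_{a=1}^cw^aV$. For large $c$, each $\Psi_i$ maps $P_c$ into $P_{c-1}$. So $\Psi_{m-1}\cdots\Psi_0$ has finitely many nonzero eigenvalues; we call their multiset the \emph{spectrum}.

Grade $V[w]$ by $\Z/(q^2-1)$, letting $\zeta\in\mu_{q^2-1}$ act on $w$ by $\zeta^{q-1}$ and on each $V_s$ by $\rho_s(\diag(\zeta^q,\zeta))$. The identity
\begin{equation}\label{eq:grading}
\diag(\zeta,\zeta^q)\,G(u,\zeta^{q-1}w)=G(u,w)\diag(\zeta^q,\zeta)
\end{equation}
shows that $\Psi_i$ multiplies grades by~$q$. If $C\subseteq\Z/(q^2-1)$ and $qC=C$, the \emph{$C$-spectrum} is the part of the spectrum coming from grades in~$C$. It depends only on the composition factors of the~$\rho_s$. (For the corresponding filtration on cusp forms, see \cite{BGP}.)

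The representation $\rho^\dagger(g):=\rho(g^t)^t$ has the same composition factors as~$\rho$. For $(\Sym^k)^\dagger$, the matrix of $\Psi_i$ in grade $(q+1)(l-1)$ is $\pm M(u_i)^t$. So Proposition~\ref{prop:matrix} says that, up to sign, the eigenvalues of $\T_\p$ form the $\{(q+1)(l-1)\}$-spectrum of $\Sym^k$, with $m=d$ and $u_i=T-\theta^{q^i}$.

\begin{lemma}\label{lem:untwist}
The $C$-spectrum is unchanged if a Frobenius twist $\rho_s^{(q)}$ with parameters $u_{s,i}$ is replaced by $\rho_s$ with parameters $u_{s,i-1}^q$.
\end{lemma}

\begin{proof}
Put $B_i(w)=\rho_s(G(u_{s,i}^q,w))$. Since $\psi\circ B_i(w^q)=B_i(w)\circ\psi$, we have $\Psi_i=B_i\Psi_i'$, where $\Psi'_i$ is formed with the identity in the factor~$s$. The new operators are $\Psi_i'B_{i-1}$. So the old and new products are cyclic rotations of each other, intertwined by $B_{m-1}$. By \eqref{eq:grading}, $B_{m-1}$ carries the new grading to the old one.
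\end{proof}

For the rest of this section we take
\[
\rho_1=\dots=\rho_N=\Sym^{q-1},\qquad \rho_{N+1}=\Sym^{k'},
\]
and write $k_s$ for the degree of~$\rho_s$. Given real numbers $0<r_1<\dots<r_{N+1}$, put
\[
\sigma_a=\frac12\sum_{s=1}^{N+1}k_sr_s-\frac{q-1}{2}\sum_{s=1}^ar_s\qquad(0\leq a\leq N+1).
\]
Let $\mu_a(C)$ be the dimension of the part of $V_{a+1}\otimes\dots\otimes V_{N+1}$ with grades in~$C$.

\begin{proposition}\label{prop:layers}
Suppose there are $t_s\in\Omega$ with $\deg(u_{s,i}-t_s)<\deg t_s=r_s$ for all $s,i$. Then the members of the $C$-spectrum of degree greater than $m\sigma_{N+1}$ have the degrees $m\sigma_a$, $1\leq a\leq N$, with multiplicities $\mu_a(C)$. If $k'=0$, there are no other members.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, given Proposition~\ref{prop:layers}]
For part 2, write $k+1=q^N(k'+1)$. Multiplication of polynomials gives an isomorphism
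\[
\Sym^{q-1}\otimes(\Sym^{q-1})^{(q)}\otimes\dots\otimes(\Sym^{q-1})^{(q^{N-1})}\otimes(\Sym^{k'})^{(q^N)}\xrightarrow{\ \sim\ }\Sym^k .
\]
By Lemma~\ref{lem:untwist}, we may apply the proposition with $t_s=T^{q^{s-1}}$, and then $\sigma_a=(k+1-q^a)/2$. A Frobenius twist does not change the multiset of grades of a symmetric power. So $\mu_a(C)$ can be computed in $\Sym^{(k+1)/q^a-1}$, which gives the stated count.

For $q=2$ we have $\Sym^{2n+1}\cong\Sym^1\otimes(\Sym^n)^{(2)}$, and there is an exact sequence
\[
0\longrightarrow(\Sym^n)^{(2)}\longrightarrow\Sym^{2n}\longrightarrow\det\otimes(\Sym^{n-1})^{(2)}\longrightarrow0 .
\]
By induction, $\Sym^k$ has a filtration with one quotient $\det^h\otimes\bigotimes_s(\Sym^1)^{(2^{n_s})}$ for each expansion in part~1, where $2h=k-\sum2^{n_s}$. The factor $\det^h$ has grade $0$ in $\Z/3$ and multiplies the spectrum by~$\wp^h$. Apply Lemma~\ref{lem:untwist} and the proposition with $k'=0$ and $t_s=T^{2^{n_s}}$. Here $\mu_a(\{0\})$ counts the elements of $\{1,2\}^{N-a}$ with sum divisible by~3, and there are $(2^{N-a}+2(-1)^{N-a})/3$ of them.
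\end{proof}

\subsection{A rank estimate}

In this subsection we replace $\rho_{N+1}$ by $\rho_{N+1}\oplus\rho_{N+1}^\dagger$, which doubles $\dim V$ and the spectrum. Now $V$ carries a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ which each copy of $\mathrm{GL}_2$ preserves up to a power of the determinant. Indeed, $\rho_{N+1}^\dagger\cong\rho_{N+1}^\vee\otimes\det^{k'}$, and $\Sym^{q-1}$ has such a form because $p$ divides none of the $\binom{q-1}{j}$.

\begin{lemma}\label{lem:rank}
For $1\leq c\leq N$ and any choice of parameters,
\[
\dim\Psi_{c-1}\cdots\Psi_0(P_c)\leq(q^{-1}+\dots+q^{-c})\dim V .
\]
\end{lemma}

\begin{proof}
Rank cannot increase under specialization, so we may assume that the $u_{s,i}$ with $0\leq i<c$ are algebraically independent. Put $Q=q^c$ and $\mathbf G(w)=G_{c-1}(w^{q^{c-1}})\cdots G_0(w)$, so that $\Psi_{c-1}\cdots\Psi_0=\psi^c\circ\mathbf G$. The matrix $\mathbf G$ is invertible over $\Omega[w]$. The Hasse derivative $\partial^{(Q-1)}$ sends $w^{n-1}$ to $w^{n-Q}$ if $Q\mid n$, and to $0$ otherwise. Define
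\[
\cC=\mathbf G^{-1}\circ\partial^{(Q-1)}\circ\mathbf G\qquad\text{on }V(\!(w^{-1})\!).
\]
We must bound the rank of $\cC$ on $w^{-1}P_c$, the space of polynomials of degree less than~$c$. Within this proof, degrees are taken in~$w$.

\emph{Step 1: the leading term of $\cC$.} By the Leibniz rule, $\cC=\sum_{n<Q}A_n\partial^{(Q-1-n)}$, where $\sum_nA_n\xi^n=\mathbf G(w)^{-1}\mathbf G(w+\xi)$. Fix $s$, and put $g_i=G(u_{s,i-1},w^{q^{i-1}})\cdots G(u_{s,0},w)$ and $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Since $G(u,w+\xi)=G(u,w)(1+\xi u^{-1}E)$, we have
\[
g_c(w)^{-1}g_c(w+\xi)=(1+\xi^{q^{c-1}}L_{c-1})\cdots(1+\xi L_0),\qquad L_i=u_{s,i}^{-1}g_i^{-1}Eg_i .
\]
Let $(f,f')$ be the first row of~$g_i$. By induction, $f$ is monic of degree $d_i=(q^i-1)/(q-1)$, and $f'$ has smaller degree. Hence
\[
L_i=z_{s,i}\begin{pmatrix}-ff'&-f'^2\\f^2&ff'\end{pmatrix}=w^{2d_i}z_{s,i}E+(\text{lower terms}),\qquad z_{s,i}=\frac{(-1)^i}{u_{s,0}\cdots u_{s,i}} .
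\]
The coefficient of $y^n$ in $\rho_s(1+yL)$ is homogeneous of degree $n$ in the entries of~$L$. So $A_n$ is a sum over the decompositions $n=\sum_{i<c}n_iq^i$, with $n_i\geq0$, of terms of degree at most
\[
2\sum_in_id_i=\frac{2}{q-1}\Bigl(n-\sum_in_i\Bigr).
\]
Here $\sum n_i$ is at least the base $q$ digit sum $s_q(n)$, with equality only for the base $q$ expansion, and $n-s_q(n)$ is nondecreasing in~$n$. So for $n<Q$, the degree of $A_n$ is at most
\[
\Delta:=2(Q-1)/(q-1)-2c .
\]
Since derivatives lower the degree, we conclude that for $v\in V$ and $n\in\Z$,
\begin{equation}\label{eq:symbol}
\cC(w^nv)=w^{n+\Delta}\mathbf Ev+(\text{lower terms}),\qquad \mathbf E=\prod_{i<c}\,[y^{q-1}]\bigotimes_s\rho_s(1+yz_{s,i}E).
\end{equation}
The $z_{s,i}$ are algebraically independent. Specialize $z_{s,i}$ to $1$ if $s=i+1$ and to $0$ otherwise. Then $\mathbf E$ becomes $\Sym^{q-1}(E)^{\otimes c}\otimes1$, and $\Sym^{q-1}(E)$ has rank~1. So $\mathbf E$ has rank at least $\dim V/Q$.

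\emph{Step 2: the image of $\cC$.} The image $I=\mathbf G^{-1}V(\!(w^{-Q})\!)$ has dimension $\dim V$ over $\Omega(\!(w^{-Q})\!)$. Let $I_n\subseteq V$ consist of the coefficients of $w^n$ in the elements of $I$ of degree at most~$n$. Lifts of bases of $Q$ consecutive spaces $I_n$ are linearly independent over $\Omega(\!(w^{-Q})\!)$, so their dimensions sum to at most $\dim V$. By \eqref{eq:symbol}, each $I_n$ contains $\mathbf EV$. Hence $\dim I_n=\dim V/Q$ for all~$n$.

\emph{Step 3: an isotropic subspace.} Let $\Lambda$ be the space of series of degree less than $c$, and let $\Res$ denote the coefficient of~$w^{-1}$. Consider on $\Lambda$ the bilinear form
\[
\langle v,v'\rangle=\Res(\cC v,v').
\]
It is a constant multiple of $\Res(\partial^{(Q-1)}\mathbf Gv,\mathbf Gv')$, so it is symmetric. Its radical consists of the $v$ for which $\cC v$ has degree less than~$-c$. By \eqref{eq:symbol} and Step~2, its rank is therefore at most
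\[
\sum_{n=-c}^{c-1+\Delta}\dim I_n=(2c+\Delta)\frac{\dim V}{Q}=2(q^{-1}+\dots+q^{-c})\dim V .
\]
Now $\cC$ preserves polynomials. So $w^{-1}P_c$ is totally isotropic, and an element of it lies in the radical only if $\cC$ kills it. Hence the rank of $\cC$ on $w^{-1}P_c$ is at most half the rank of the form.
\end{proof}

\begin{lemma}\label{lem:hodge}
Suppose $\deg u_{s,i}=r_s$ for all $s,i$. Form the nonincreasing sequence that contains $\sigma_a$ exactly $q^{-a}\dim V$ times for $1\leq a\leq N$, followed by infinitely many copies of $\sigma_{N+1}$. Let $\Sigma_n$ be the sum of its first $n$ terms. Then any product of $n$ members of the spectrum has degree at most $m\Sigma_n$.
\end{lemma}

\begin{proof}
Let $\phi\colon\mathbb R_{\geq0}\to\mathbb R$ be the convex piecewise linear function with $\phi(0)=0$, with slope $r_s/2$ on $[(q-1)(s-1),(q-1)s]$ for $s\leq N$, and with slope $r_{N+1}/2$ afterwards. Put $\phi_a=\phi((q-1)a)$. Let $P=P_c$ for a large~$c$. Give $P$ the maximum norm for the monomial basis, written additively, with
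\[
\deg\Bigl(w^a\bigotimes_sv_0^{k_s-j_s}v_1^{j_s}\Bigr)=\frac{q\,\phi_a}{q-1}+\frac12\sum_sj_sr_s .
\]
(On $\rho^\dagger_{N+1}$ we use the dual basis, with the same labels.) A nonzero matrix entry of $\Psi_i$ from $(a,(j_s))$ to $(a',(j'_s))$ has degree $\sum j_sr_s$. For such an entry, the numbers $x_s=k_s-j_s-j_s'$ satisfy $0\leq x_s\leq k_s$ and $\sum x_s=qa'-a$. So the entry raises degrees by
\[
\sigma_0-\frac12\sum_sx_sr_s+\frac{q(\phi_{a'}-\phi_a)}{q-1}\ \leq\ \sigma_0-\phi(qa'-a)+\frac{q(\phi_{a'}-\phi_a)}{q-1}\ \leq\ \sigma_0-\phi_a .
\]
The last step uses $q\phi_{a'}\leq\phi_a+(q-1)\phi(qa'-a)$, which holds by convexity. Thus $\Psi_i$ raises degrees on $w^aV$ by at most $\sigma_{\min\{a,N+1\}}$.

Let $H_i$ be the quotient of $P$ by the vectors killed by $\Psi_{i+t}\cdots\Psi_i$ for large~$t$. Then $\Psi_i$ induces a map $H_i\to H_{i+1}$, and the spectrum can be computed on~$H_0$. Give $\bigwedge^nH_i$ the quotient norm from $\bigwedge^nP$. By Lemma~\ref{lem:rank}, a wedge of basis monomials vanishes in $\bigwedge^nH_i$ unless, for every $a\leq N$, at most $(q^{-1}+\dots+q^{-a})\dim V$ of its factors lie in~$P_a$. On the remaining wedges, $\bigwedge^n\Psi_i$ raises degrees by at most $\Sigma_n$. The same then holds on $\bigwedge^nH_i$, and composing the $m$ maps proves the lemma.
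\end{proof}

\subsection{Specialization}

We return to $\rho_{N+1}=\Sym^{k'}$.

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Write $\prod(1-\lambda Z)=\sum c_nZ^n$, with the product over the $C$-spectrum. The $c_n$ are given by fixed polynomials over $\F_p$ in the $u_{s,i}$. For real $y$, put
\[
\Phi_C(y)=\sum_\lambda\max\{\deg\lambda-y,0\}=\max_n(\deg c_n-ny),\qquad
\Phi^0_C(y)=\sum_{a=1}^N\mu_a(C)\max\{m\sigma_a-y,0\}.
\]
We must show that $\Phi_C(y)=\Phi_C^0(y)$ for $y>m\sigma_{N+1}$.

We compare with two auxiliary choices of parameters. For $\Phi_C^{\mathrm{gen}}$, the $u_{s,i}$ are independent variables. For $\Phi_C^{\mathrm{diag}}$, we take $u_{s,i}=u_s$, where the $u_s$ are independent variables. In both cases we use the Gauss valuation in which the variables with index $s$ have degree~$r_s$. Clearly $\Phi_C^{\mathrm{diag}}\leq\Phi_C^{\mathrm{gen}}$.

We claim that $\Phi_C^0\leq\Phi_C^{\mathrm{diag}}$. This is trivial for $N=0$. For $N\geq1$, setting $u_1=0$ can only decrease $\Phi_C^{\mathrm{diag}}$. The matrix $\rho_1(G(0,w))$ kills every monomial except $v_0^{q-1}$, and modulo those monomials it multiplies $v_0^{q-1}$ by $w^{q-1}$. Let $V'$ and $G'(w)$ be formed from the factors $s\geq2$. Since $wv_0^{q-1}$ has grade~0 and
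\[
\psi(w^{q-1}G'(w)\,wv)=w\,\psi(G'(w)v)\qquad(v\in V'[w]),
\]
we are left with the operator $\psi\circ G'(w)$ on $V'[w]$. On the subspace $wV'[w]$ this is the same problem for $N-1$. On the quotient $V'$ it acts as $G'(0)$, whose square is the scalar $\prod_{s\geq2}u_s^{k_s}$. So the quotient contributes $\mu_1(C)$ eigenvalues of degree $m\sigma_1$, and the claim follows by induction.

Let $C'$ be the complement of~$C$. Then $\mu_a(C)+\mu_a(C')=q^{-a}\dim V$, so Lemma~\ref{lem:hodge} gives $\Phi_C^{\mathrm{gen}}+\Phi_{C'}^{\mathrm{gen}}\leq\Phi_C^0+\Phi_{C'}^0$ for $y>m\sigma_{N+1}$. Combined with the claim for $C$ and $C'$, this yields
\begin{equation}\label{eq:equal}
\Phi_C^0(y)=\Phi_C^{\mathrm{diag}}(y)=\Phi_C^{\mathrm{gen}}(y)\qquad\text{whenever } 0<r_1<\dots<r_{N+1}\text{ and }y>m\sigma_{N+1}.
\end{equation}

Now fix the given $r=(r_s)$, and fix $y>m\sigma_{N+1}$ different from all $m\sigma_a$. As a function of $(r,y)$, $\Phi^0_C$ is linear near this point. On the other hand, $\Phi_C^{\mathrm{gen}}$ is the maximum of the linear forms $\sum_{s,i}e_{s,i}r_s-ny$ attached to the monomials $Z^n\prod u_{s,i}^{e_{s,i}}$ of $\sum c_nZ^n$. By \eqref{eq:equal}, the monomials attaining the maximum at our point all have the same linear form. That is, they share $n$ and the total exponents $\sum_ie_{s,i}$. Their coefficients have a nonzero sum, because $\Phi^{\mathrm{diag}}_C(y)=\Phi^{\mathrm{gen}}_C(y)$.

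For the given parameters, each $u_{s,i}/t_s$ reduces to~1. So these monomials do not cancel in top degree, and $\Phi_C(y)=\Phi^0_C(y)$. By continuity this holds for all $y>m\sigma_{N+1}$.

Finally, if $k'=0$ then the last factor is trivial. We may then take $r_{N+1}$ arbitrarily large, so that $\sigma_{N+1}\to-\infty$.
\end{proof}

In every case we have settled, the degree of an eigenvalue has the form $d(k-(q-1)a)/2$ with an integer $a\geq1$, and its multiplicity is the same for all primes.

\begin{question}\label{q:all}
Is this true of all eigenvalues, for every $q$, $k$ and $l$?
\end{question}

\end{document}
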